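\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spin}{\operatorname{Spin}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title{Torus actions on odd-dimensional complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a complete intersection of odd complex dimension with an effective smooth action of a torus of rank~$7$ is a projective space or a quadric. This settles the classification problem of Dessai and Wiemeler for such actions in all odd dimensions. The main step is a description of the equivariant rational Pontryagin classes for actions of this rank on spin$^c$ manifolds with $b_1=0$ and with the even rational cohomology of a projective space. We deduce it from the Sylvester--Gallai theorem.
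\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact Lie group may act smoothly on a projective manifold without preserving the complex structure, and such actions are much harder to rule out than holomorphic ones. Complete intersections in projective spaces show the difference well. In dimension at least~$2$, only projective spaces and quadrics among them have automorphism groups of positive dimension, see~\cite[Theorem~3.1]{Benoist}. For smooth actions, A.\,Dessai and M.\,Wiemeler obtained the same answer in dimension~$3$.

\begin{theorem}[{\cite[Theorem~1.3]{DW}}]
A complete intersection of complex dimension~$3$ has a non-trivial smooth circle action if and only if it is a projective space or a quadric.
\end{theorem}

They asked for a classification in every dimension, and suggested that the answer might remain the same, see~\cite[Question~1.1]{DW} and the discussion after it. In higher odd dimensions they proved a finiteness result.

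\begin{theorem}[{\cite[Theorem~1.4]{DW}}]\label{theorem:DW}
For every odd $n$, only finitely many diffeomorphism types of complete intersections of complex dimension~$n$ carry an effective smooth action of a torus of rank~$2$.
\end{theorem}

For $n=5$, L.\,Kiwi showed that this finite list consists of the projective space and the quadric, see~\cite[\S1]{DW}. For larger $n$, Theorem~\ref{theorem:DW} does not identify the list, and does not bound its length independently of~$n$. Classification results for symplectic actions can be found in~\cite{Lindsay1} and~\cite{Lindsay2}.

Our first theorem gives the expected answer in all odd dimensions, for a torus whose rank depends neither on the dimension nor on the multidegree.

\begin{theorem}\label{theorem:main}
Let $X$ be a complete intersection of odd complex dimension. Suppose that a torus of rank~$7$ acts on $X$ smoothly and effectively. Then $X$ is a projective space or a quadric.
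\end{theorem}

So the smooth symmetry of all the remaining complete intersections of odd dimension is bounded by an absolute constant.

\begin{corollary}\label{corollary:78}
Let $X$ be a complete intersection of odd complex dimension other than a projective space or a quadric. Then every compact Lie group acting on $X$ smoothly and effectively has dimension at most~$78$.
\end{corollary}

Theorem~\ref{theorem:main} comes from a restriction on Pontryagin classes that holds for a wider class of manifolds. Let $X$ be a closed connected orientable manifold of real dimension~$2n\ge 4$. We say that $X$ has \emph{minimal even cohomology} if $b_1(X)=0$ and
$$
H^{\ev}(X,\Q)\cong\Q[x]/(x^{n+1}),\qquad \deg x=2.
$$
The other odd Betti numbers are arbitrary, so complete intersections of odd dimension $n\ge 3$ have this property. Our second theorem concerns all such manifolds with a spin$^c$ structure.

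\begin{theorem}\label{theorem:Pontryagin}
Let $X$ be a spin$^c$ manifold of real dimension $2n$ with minimal even cohomology. Suppose that a torus of rank~$7$ acts on $X$ smoothly and effectively. Then there are a non-zero class $y\in H^2(X,\Q)$ and positive integers $m_0,\ldots,m_{n+1}$ such that the total rational Pontryagin class of $X$ equals
$$
\frac{(1+m_0^2y^2)\cdots(1+m_{n+1}^2y^2)}{1+4y^2}.
$$
\end{theorem}

The quadric corresponds to the collection $(1,\ldots,1)$, and the projective space to~$(1,\ldots,1,2)$. We actually prove an equivariant statement, Theorem~\ref{theorem:equivariant}, which also describes the isotropy weights. For circle actions the conclusion of Theorem~\ref{theorem:Pontryagin} fails, see Example~\ref{example:V22}. We do not claim that the number~$7$ is optimal. Our method gives no classification for tori of smaller rank, or for complete intersections of even dimension.

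Restrictions of this kind go back to T.\,Petrie~\cite{Petrie}, who conjectured that a homotopy $\PP^n$ with a non-trivial circle action has standard Pontryagin classes. A.\,Dessai and B.\,Wilking~\cite{DessaiWilking} proved this for tori of rank greater than about~$n/4$.

\smallskip
The paper is organized in the following way. In~\S\ref{section:fixed} we attach to the action a finite configuration of points in an affine space, and compare the tangent bundle with that of a linear action on~$\PP^n$ with the same configuration. In~\S\ref{section:stabilizers} we collect the congruences that come from disconnected stabilizers. The methods of these two sections are classical, cf.~\cite{Bredon} and~\cite{Petrie}.

In~\S\ref{section:wedges} we analyze planar configurations lying on two intersecting lines. In~\S\ref{section:split} we use this to compute the tangent bundle along any affine subspace whose points lie on two of its hyperplanes. By the Sylvester--Gallai theorem, every subspace of codimension at least~$3$ spanned by points of the configuration is contained in a subspace of this kind. Splitting a system of weights in order to get a rank bound independent of the dimension is a strategy used earlier, for positively curved manifolds, by L.\,Kennard, M.\,Wiemeler, and B.\,Wilking~\cite{KWW}.

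In~\S\ref{section:gluing} we glue the descriptions obtained for subspaces of dimension at most~$4$ and prove Theorem~\ref{theorem:Pontryagin}; this is the origin of the number $7=4+3$. In~\S\ref{section:ci} we deduce Theorem~\ref{theorem:main} and Corollary~\ref{corollary:78}, together with an analog for cyclic covers.

\smallskip
All tori are compact and all actions are smooth. Cohomology has rational coefficients. Complete intersections are non-singular, and $\PP^n$ stands for the complex projective space.

\section{Fixed components}\label{section:fixed}

This section sets up the data attached to a torus action.

Let $T$ be a torus with character lattice $\Lambda$. We identify $\Lambda_\Q=\Lambda\otimes\Q$ with $H^2(BT)$, and fix a Euclidean norm on $\Lambda\otimes\R$. Put $M=\Q x\oplus\Lambda_\Q$. Let $\Q[M]$ be the symmetric algebra of $M$, and $\Q[[M]]$ its completion. For $p\in\Lambda_\Q$ put
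$$
v_p=x-p.
$$
For $\nu\in M$ we write $\nu(p)\in\Lambda_\Q$ for the result of substituting $p$ for $x$, so that $\nu-\nu(p)$ is a multiple of~$v_p$.

\begin{lemma}[{cf.~\cite[Theorem~VII.5.1]{Bredon}, \cite[Proposition~4.3]{DW}}]\label{lemma:fixed}
Let $Y$ be a closed connected orientable $T$-manifold of even dimension, and let $x\in H^2_T(Y)$ be a class whose image generates the algebra $H^{\ev}(Y)$. Then the restrictions of $x$ to points of different components of~$Y^T$ are different elements of~$\Lambda_\Q$. If $Y_p$ is the component corresponding to $p\in\Lambda_\Q$, and $\dim Y_p=2(n_p-1)$, then
$$
H^{\ev}(Y_p)=\Q[v_p]/(v_p^{n_p}),\qquad H^{\ev}_T(Y)=\Q[M]\Big/\Big(\prod_p v_p^{n_p}\Big).
$$
\end{lemma}

\begin{proof}
Put $\dim Y=2m$ and $R=H^*(BT)$. In the spectral sequence of the Borel construction, every class of even total degree is represented by an element of~$R[x]$. Hence $1,x,\ldots,x^m$ generate the $R$-module $H_T^{\ev}(Y)$. They are independent, because the integral $\int_Yx^{i+j}$ vanishes for $i+j<m$ and is a non-zero number for $i+j=m$. So $H_T^{\ev}(Y)=R[x]/(f)$, where $f$ is monic of degree~$m+1$.

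Let $K$ be the fraction field of $R$. The localization theorem identifies $K[x]/(f)$ with the product of the local algebras $H^{\ev}(Z)\otimes K$ over the components $Z$ of~$Y^T$. In each factor, $x$ is the sum of an element $p\in\Lambda_\Q$ and a class in~$H^2(Z)$. Since $x$ generates the product, the elements $p$ are distinct, $H^{\ev}(Z)$ is generated by $v_p$, and the multiplicity of $p$ as a root of $f$ is $\dim H^{\ev}(Z)$. Finally, $Z$ is orientable and has even dimension, since its normal bundle has a complex structure.
\end{proof}

Until the end of~\S\ref{section:gluing}, we fix a spin$^c$ manifold $X$ of dimension $2n$ with minimal even cohomology and an effective action of~$T$. Since $b_1(X)=0$, we can choose a class $x\in H^2_T(X)$ lifting a generator of $H^2(X)$. Lemma~\ref{lemma:fixed} gives a finite set $S\subset\Lambda_\Q$ indexing the fixed components $X_p$, and multiplicities $n_p$ with sum~$n+1$. For $p\notin S$ we put $n_p=0$.

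For $p\in S$, decompose $TX\otimes\C$ over $X_p$ into the eigenbundles $N_{p,\lambda}$, $\lambda\in\Lambda$. We call $\lambda$ a \emph{weight at $p$} if $N_{p,\lambda}\ne0$, and count it with multiplicity $\operatorname{rk}N_{p,\lambda}$. The non-zero weights come in pairs~$\pm\lambda$.

\begin{lemma}\label{lemma:line}
Let $L\subset\Lambda_\Q$ be an affine line through a point $p\in S$.
\begin{itemize}
\item[(i)] The number of pairs of non-zero weights at $p$ parallel to $L$ is $\sum_{q\in L\setminus\{p\}}n_q$.
\item[(ii)] Suppose that $S\cap L=\{p,q\}$, and that all these pairs are equal to $\pm\lambda$, where $\lambda=\kappa(p-q)$. Then $\ch(N_{p,\pm\lambda})=n_qe^{\pm\kappa v_p}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T'\subset T$ be the subtorus of codimension~$1$ on which the characters parallel to~$L$ are trivial, and let $Y$ be the component of $X^{T'}$ containing~$X_p$. The relation in $H^{\ev}_{T'}(X)$ is the specialization of the relation in $H^{\ev}_T(X)$. Thus Lemma~\ref{lemma:fixed} for $T'$ shows that $Y$ contains exactly the components $X_q$ with $q\in L$, that it has dimension $2(\sum_{q\in L}n_q-1)$, and that $H^{\ev}(Y)$ is generated by~$x$. This gives~(i).

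For~(ii), apply Lemma~\ref{lemma:fixed} to the action of $T$ on~$Y$. The equivariant class of the submanifold $X_p\subset Y$ is a polynomial of degree $n_q$ that vanishes on~$X_q$. So it is a multiple of $(\kappa v_q)^{n_q}=(\lambda+\kappa v_p)^{n_q}$. Up to sign, its restriction to $X_p$ is the equivariant Euler class $\sum_j c_j(N_{p,\lambda})\lambda^{n_q-j}$. Therefore $c(N_{p,\lambda})=(1+\kappa v_p)^{n_q}$. The bundle $N_{p,-\lambda}$ is dual to~$N_{p,\lambda}$.
\end{proof}

Since the action is effective, the weights at $p$ span $\Lambda_\Q$. By Lemma~\ref{lemma:line}(i), the affine span of $S$ is the whole space~$\Lambda_\Q$. A \emph{flat} is the affine span of a non-empty subset of $S$, and a \emph{$k$-flat} is a flat of dimension~$k$. For a flat $F$, let $\vec F\subset\Lambda_\Q$ be the vector subspace parallel to $F$, and let $M_F\subset M$ be the span of the $v_p$ with $p\in F$. If $p\in F$, then $\nu\in M_F$ if and only if $\nu(p)\in\vec F$.

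We encode the tangent bundle by the class $\tau=2+\ch_T(TX\otimes\C)$ in completed equivariant cohomology. Its restriction to $X_p$ is
$$
\tau_p=2+\sum_\lambda\ch(N_{p,\lambda})e^\lambda,
$$
which lies in the subring
$$
E_p=\bigoplus_{\lambda\in\Lambda_\Q}\big(\Q[v_p]/(v_p^{n_p})\big)e^\lambda\ \subset\ \Q[[M]]/(v_p^{n_p}).
$$
The \emph{support} of $\xi\in E_p$ is the set of $\lambda$ for which the coefficient of $e^\lambda$ is non-zero. We write $\xi^F$ for the sum of the terms of $\xi$ with $\lambda\in\vec F$.

An \emph{exponential sum} is a finite sum $G=\sum\gamma_\nu e^\nu$ with $\nu\in M$ and $\gamma_\nu\in\Z$. Its \emph{exponents} are those $\nu$ for which $\gamma_\nu\ne0$. The reduction $G|_p$ of $G$ modulo $v_p^{n_p}$ lies in $E_p$, and the term $e^\nu$ contributes to the coefficient of~$e^{\nu(p)}$. Let $G^F$ be the sum of the terms with $\nu\in M_F$. Then $(G|_p)^F=G^F|_p$ for $p\in S\cap F$.

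Put $[\nu]=e^\nu+e^{-\nu}$. For a positive rational number $\kappa$, define
$$
\Sigma_\kappa=\sum_{q\in S}n_q[\kappa v_q],\qquad \xi_p(\kappa)=\Sigma_\kappa|_p-\tau_p.
$$
For a linear action on $\PP^n$ with hyperplane class $\kappa x$, one has $\tau=\Sigma_\kappa$. In general, $\xi_p(\kappa)$ measures the deviation from this model. By Lemma~\ref{lemma:line}(i), every non-zero element of its support is parallel to a $1$-flat through~$p$.

\begin{lemma}\label{lemma:compatibility}
Let $p,q\in S$ be distinct, and let $\Gamma$ be a coset of $\Q(p-q)$ in~$\Lambda_\Q$. Let $H$ be an exponential sum. Then the parts of $\tau_p-H|_p$ and $\tau_q-H|_q$ supported on $\Gamma$ have the same image in $\Q[[M]]/(v_p^{n_p},v_q^{n_q})$. In particular, the collections of weights at $p$ and at $q$ coincide modulo $\Q(p-q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:fixed}, the class $\tau$ is represented by an element of $\Q[[M]]$. So $\tau_p-H|_p$ and $\tau_q-H|_q$ have the same image. The quotient ring is a power series ring over $\Q[v_p,v_q]/(v_p^{n_p},v_q^{n_q})$. Over this coefficient ring, exponentials of elements with distinct classes in
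$$
M/(\Q v_p+\Q v_q)=\Lambda_\Q/\Q(p-q)
$$
are linearly independent. Hence the equality holds for each coset separately. For the last assertion, take $H=0$ and set $v_p=v_q=0$.
\end{proof}

\section{Disconnected stabilizers}\label{section:stabilizers}

Here we refine the last assertion of Lemma~\ref{lemma:compatibility} to congruences modulo $\Z\lambda$. The spin$^c$ structure is used only in the next lemma, which is a variant of a theorem of Edmonds.

\begin{lemma}[{cf.~\cite{Edmonds}}]\label{lemma:orientable}
For every non-zero $\lambda\in\Lambda$, each component $Z$ of the fixed locus of $\ker\lambda\subset T$ is orientable.
\end{lemma}

\begin{proof}
The group of components of $\ker\lambda$ is cyclic, and the action has finitely many stabilizers. So there is an element $g\in\ker\lambda$ of finite order with the same fixed locus as $\ker\lambda$. Choose an invariant metric and a spin$^c$ structure $P\to X$. Since $b_1(X)=0$, the action lifts to the determinant line bundle, see~\cite{HY}. Hence the action of a finite cover of $T$ lifts to~$P$. Let $\tilde g$ be a preimage of $g$ in this cover.

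At each point of $Z$, the element $\tilde g$ defines a conjugacy class in $\Spin^c(2n)$. There are finitely many classes of elements of a given finite order, so this class is constant along~$Z$. Thus $P|_Z$ reduces to the centralizer of an element of $\Spin^c(2n)$. This centralizer is connected, because centralizers of elements of the simply connected group $\Spin(2n)$ are connected, see~\cite[Theorem~3.4]{Borel}. The bundle $TZ$ is associated with this reduction, and so it is orientable.
\end{proof}

Let $p\in S$ and $0\ne\lambda\in\Lambda$. Denote by $C(p,\lambda)$ the set of $q\in S\setminus\{p\}$ such that $X_p$ and $X_q$ lie in the same component of the fixed locus of~$\ker\lambda$.

\begin{lemma}\label{lemma:partner}
The set $C(p,\lambda)$ lies on the line $p+\Q\lambda$ and has the following properties.
\begin{itemize}
\item[(i)] For $q\in C(p,\lambda)$, the collections of weights at $p$ and at $q$ coincide modulo~$\Z\lambda$, and some non-zero weight at $q$ belongs to~$\Z\lambda$.
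\item[(ii)] The number of pairs of non-zero weights at $p$ that belong to $\Z\lambda$ is at most $\sum_{q\in C(p,\lambda)}n_q$. In particular, if $\lambda$ is a weight at $p$, then $C(p,\lambda)\ne\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the component containing $X_p$. It lies in the manifold $Y$ from the proof of Lemma~\ref{lemma:line}, taken for the line $p+\Q\lambda$. So $C(p,\lambda)$ lies on this line. The representations of $\ker\lambda$ in the tangent spaces of $X$ at points of $Z$ are isomorphic, and $X_q$ has positive codimension in~$Z$. This gives~(i).

By Lemma~\ref{lemma:orientable}, we can integrate the class
$$
v_p^{n_p-1}\prod_{q\in C(p,\lambda)}v_q^{n_q}
$$
over $Z$. In the localization formula~\cite{AB} only $X_p$ contributes, and its contribution is non-zero. Hence the degree of this class is at least $\dim Z$, which is assertion~(ii).
\end{proof}

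\section{Wedges}\label{section:wedges}

In this section we find the number $\kappa$ for the simplest planar configurations.

A \emph{wedge} with \emph{apex} $o\in S$ is a $2$-flat $\Pi$ such that $S\cap\Pi$ is contained in the union of two lines $L_1$ and $L_2$ passing through~$o$.

\begin{proposition}\label{proposition:wedge}
Let $\Pi$ be a wedge as above. Put $A=S\cap L_1\setminus\{o\}$ and $B=S\cap L_2\setminus\{o\}$. There is a unique positive rational number $\kappa$ such that the support of $\xi_p(\kappa)^\Pi$ is contained in $\vec L_1$ for $p\in A$, in $\vec L_2$ for $p\in B$, and in $\{0\}$ for $p=o$.
\end{proposition}

\begin{proof}
Changing the lift $x$, we may assume that $o=0$. For $a\in A$ and $b\in B$, the line through $a$ and $b$ contains no other points of~$S$. Write the non-zero weights at $a$ parallel to this line as $\pm k(b-a)$, where $k$ runs through a collection $K(a,b)$ of $n_b$ positive rational numbers. Define the collection $K(b,a)$ of $n_a$ numbers in the same way. Applying Lemma~\ref{lemma:partner} to the longest of these weights, we get
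\begin{equation}\label{eq:max}
\max K(a,b)=\max K(b,a).
\end{equation}

Let $U_i$ be the collection of non-zero weights at $o$ parallel to $L_i$. There are no other non-zero weights at $o$ in~$\vec\Pi$. Lemma~\ref{lemma:compatibility} gives
\begin{equation}\label{eq:U}
\begin{aligned}
U_1&=\{\pm ka\mid a\in A,\ k\in K(b,a)\}\quad\text{for each } b\in B,\\
U_2&=\{\pm kb\mid b\in B,\ k\in K(a,b)\}\quad\text{for each } a\in A.
\end{aligned}
\end{equation}
Let $\lambda\in U_1$ and $a\in C(o,\lambda)$. By Lemma~\ref{lemma:partner}(i), each weight $k(b-a)$ at $a$ is congruent modulo $\Z\lambda$ to a weight at $o$, which has to be in~$U_2$. Therefore
\begin{equation}\label{eq:divisible}
ka\in\Z\lambda\quad\text{for all } a\in C(o,\lambda),\ b\in B,\ k\in K(a,b).
\end{equation}

Take a longest element $\lambda$ of $U_1$, and a point $a_0\in C(o,\lambda)$. For $b\in B$ and $k\in K(a_0,b)$, we have $|ka_0|\le|\lambda|$ by~\eqref{eq:max} and~\eqref{eq:U}. So~\eqref{eq:divisible} forces all these numbers $k$ to be equal to $\kappa=|\lambda|/|a_0|$. In the same way, there is $b_0\in B$ such that all elements of all the collections $K(b_0,a)$ are equal. Their common value is $\kappa$ by~\eqref{eq:max}. Now~\eqref{eq:U} shows that $U_1$ consists of the pairs $\pm\kappa a$ with multiplicities $n_a$, and $U_2$ consists of the pairs $\pm\kappa b$ with multiplicities~$n_b$. Comparing the products of lengths in the two descriptions of $U_2$, we find that
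\begin{equation}\label{eq:product}
\prod_{b\in B}\ \prod_{k\in K(a,b)}\frac{k}{\kappa}=1\quad\text{for every } a\in A.
\end{equation}

Fix $a\in A$, and let $ta$ be a point of $C(o,\kappa a)$, where $t\in\Q$. By~\eqref{eq:divisible}, the numbers $tk/\kappa$ are integers for all $b\in B$ and $k\in K(ta,b)$. By~\eqref{eq:product}, their product is a positive power of~$t$. So $t$ is an integer, that is, $C(o,\kappa a)\subset A\cap\Z a$. On the other hand, the number of pairs in $U_1$ that belong to $\Z\kappa a$ is the sum of $n_{a'}$ over $a'\in A\cap\Z a$. Hence $C(o,\kappa a)=A\cap\Z a$ by Lemma~\ref{lemma:partner}(ii), and we may take $t=1$. Then all factors in~\eqref{eq:product} are positive integers, and so they are equal to~$1$.

Thus every element of every $K(a,b)$ equals $\kappa$, and by symmetry the same holds for $K(b,a)$. Lemma~\ref{lemma:line}(ii) now gives the assertion for $p\in A\cup B$.

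The support of $\xi_o(\kappa)^\Pi$ lies in $\vec L_1\cup\vec L_2$. For a non-zero $\lambda\in\vec L_2$, apply Lemma~\ref{lemma:compatibility} to the points $o$ and $a\in A$, the coset $\lambda+\vec L_1$, and $H=\Sigma_\kappa$. It shows that the coefficient of $e^\lambda$ in $\xi_o(\kappa)$ vanishes. The same argument applies to non-zero $\lambda\in\vec L_1$. Finally, $\kappa$ is unique since it can be read off from the weights at $a$ parallel to~$b-a$.
\end{proof}

We call this number $\kappa$ the \emph{scale} of the wedge. It can also be read off from the weights at the apex parallel to either one of the lines $L_1$ and~$L_2$.

\section{Split flats}\label{section:split}

We now compute $\tau$ along flats whose points lie on two hyperplanes. The answer will have the following form.

\begin{definition}\label{definition:presentation}
A \emph{presentation} of a flat $F$ is a pair $(\kappa,G)$, where $\kappa$ is a positive rational number and $G$ is an exponential sum with exponents in $M_F$, subject to two conditions. First, $\xi_p(\kappa)^F=G|_p$ for all $p\in S\cap F$. Second, one has
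\begin{equation}\label{eq:G}
G=V+\sum_{h=1}^{\infty}g_h\,[h\kappa(x-c)],
\end{equation}
where the exponents of $V$ lie in $\Lambda_\Q$, the point $c$ lies in $\Lambda_\Q$, and the integers $g_h$, almost all zero, satisfy
\begin{equation}\label{eq:g}
\sum_h g_h=0,\qquad g_1\le n_c,\qquad g_2\le1,\qquad g_h\le0\ \text{ for } h\ge3.
\end{equation}
\end{definition}

We refer to the sum over $h$ in~\eqref{eq:G} as the \emph{central term}; it is allowed to be zero. If $F'\subset F$ is a smaller flat, then $(\kappa,G^{F'})$ is a presentation of $F'$, because the central term is either kept or dropped as a whole.

\begin{example}
Let $X$ be a quadric of odd dimension with the action of a maximal torus of $\mathrm{SO}(n+2)$. For the natural lift of the hyperplane class, $S$ is the set of vertices of a cross-polytope, and $\tau=\Sigma_1+[x]-[2x]$. So $(1,[2x]-[x])$ is a presentation of~$\Lambda_\Q$.
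\end{example}

A flat $F$ is \emph{split over} a flat $F_0$ if there are two distinct flats $F_1,F_2\supset F_0$ of dimension $\dim F_0+1$ such that $F$ is their affine span and $S\cap F\subset F_1\cup F_2$.

\begin{proposition}\label{proposition:split}
A flat $F$ that is split over a flat $F_0$ has a presentation $(\kappa,G)$ such that every non-zero exponent of $G$ lies in $M_L$ for some $1$-flat $L\subset F$.
\end{proposition}

\begin{proof}
Put $A=S\cap F_1\setminus F_0$, $B=S\cap F_2\setminus F_0$, and $M_0=M_{F_0}$.

\smallskip
\emph{Step 1: construction of $\kappa$ and $G$.}
For $o\in S\cap F_0$, $a\in A$, and $b\in B$, the plane through $o$, $a$, and $b$ meets each of $F_1$ and $F_2$ in a line through~$o$. So it is a wedge with apex~$o$. Its scale is determined by any two of the three points. Hence all these wedges have the same scale~$\kappa$. Put $\xi_p=\xi_p(\kappa)^F$. By Proposition~\ref{proposition:wedge}, the support of $\xi_p$ lies in $\vec F_1$ for $p\in A$, in $\vec F_2$ for $p\in B$, and in $\vec F_0$ for $p\in S\cap F_0$.

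For $a\in A$, the map $\nu\mapsto\nu(a)$ is an isomorphism $M_0\to\vec F_1$. Likewise, each $b\in B$ gives an isomorphism $M_0\to\vec F_2$. So for $p\in A\cup B$ there is a unique expression
$$
\xi_p=\sum_{\nu\in M_0}f_{p,\nu}(v_p)e^\nu,\qquad f_{p,\nu}\in\Q[v_p]/(v_p^{n_p}).
$$
The coset $\nu(a)+\Q(a-b)\subset\vec F$ meets $\vec F_1$ only at $\nu(a)$, and meets $\vec F_2$ only at~$\nu(b)$. Thus Lemma~\ref{lemma:compatibility} gives
$$
f_{a,\nu}(v_a)=f_{b,\nu}(v_b)\quad\text{in}\quad\Q[v_a,v_b]/(v_a^{n_a},v_b^{n_b}).
$$
It follows that all the $f_{p,\nu}$ with $p\in A\cup B$ are equal to one constant~$\gamma_\nu$. It is an integer, being a difference of multiplicities, and $\gamma_{-\nu}=\gamma_\nu$. Put $G=\sum\gamma_\nu e^\nu$. Then $\xi_p=G|_p$ for $p\in A\cup B$.

Let $o\in S\cap F_0$. The support of $\xi_o-G|_o$ lies in $\vec F_0$, which meets each coset of $\Q(a-o)$ at most once. Applying Lemma~\ref{lemma:compatibility} to $o$, $a$, and $H=\Sigma_\kappa-G$, we get $\xi_o=G|_o$ as well.

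If $\nu\ne0$ is an exponent of $G$, then $\nu(a)$ is a non-zero element of the support of~$\xi_a$. So the line $L=a+\Q\nu(a)$ is a $1$-flat, and $\nu\in M_L$. It remains to show that $G$ has the form required by Definition~\ref{definition:presentation}.

\smallskip
\emph{Step 2: integrality.}
An exponent of $G$ outside $\Lambda_\Q$ has the form $\pm h\kappa(x-c)$, where $c\in F_0$ and $h$ is a positive rational number. We claim that $h\in\Z$. Choose $a\in A$ and $b\in B$. The vector $\lambda=\kappa(a-b)$ is a weight at $a$, so $C(a,\lambda)=\{b\}$. Hence the weights at $a$ and at $b$ coincide modulo~$\Z\lambda$. Also $\kappa(a-q)\equiv\kappa(b-q)$ modulo $\Z\lambda$ for all~$q$. Therefore
$$
\sum_\nu\gamma_\nu e^{\nu(a)}=\sum_\nu\gamma_\nu e^{\nu(b)}
$$
in the group ring of $\vec F/\Z\lambda$. The vectors $\nu(a)$ and $\nu(b)$ have the same class modulo~$\Q\lambda$, and this class determines $\nu\in M_0$. So $\nu(a)-\nu(b)\in\Z\lambda$ for every exponent~$\nu$. For $\nu=h\kappa(x-c)$ this difference is $h\lambda$, which proves the claim.

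\smallskip
\emph{Step 3: inequalities.}
Fix a point $c\in F_0$ for which the terms of $G$ with exponents in $\Q(x-c)\setminus\{0\}$ form a non-zero sum $\sum g_h[h\kappa(x-c)]$. Let $L$ be a line through $c$ and a point of $A\cup B$. Let $p$ be a point of $S\cap L$ farthest from~$c$. Then $p\in A\cup B$, because $L\cap F_0=\{c\}$. For $\nu\in M_0$, the vector $\nu(p)$ is parallel to $L$ only if $\nu\in\Q(x-c)$. So Lemma~\ref{lemma:line}(i) gives $\sum g_h=0$.

Put $q_h=p-h(p-c)$ and $u=\kappa v_p$. The point $p+h(p-c)$ is not in $S$. Thus the coefficient of $e^{h\kappa(p-c)}$ in $\tau_p$ is
\begin{equation}\label{eq:eigenbundle}
n_{q_h}e^u-g_he^{hu}.
\end{equation}
This is the Chern character of a vector bundle on $X_p$, possibly zero, so $g_h\le n_{q_h}$. We have $q_1=c$ and $q_2=2c-p$, while $q_h\notin S$ for $h\ge3$. This proves~\eqref{eq:g} except for the bound on~$g_2$.

Suppose that $g=g_2\ge2$. Then $q_2\in S$, and $q_2$ is also a point of $S\cap L$ farthest from~$c$. Interchanging $p$ and $q_2$ if needed, we may assume that $N=n_{q_2}\le n_p$. By~\eqref{eq:eigenbundle}, there is a bundle of rank $N-g$ on $X_p$ with total Chern class $(1+u)^N(1+2u)^{-g}$. Since $N-g<N-1<n_p$, the coefficient of $u^{N-1}$ in this power series is zero. This coefficient is the residue at $u=0$ of the form
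$$
\Big(\frac{1+u}{u}\Big)^N\frac{du}{(1+2u)^g},
$$
whose only other pole on the Riemann sphere is $u=-1/2$. Substituting $s=1+2u$, we conclude that the coefficient of $s^{g-1}$ in $\big((1+s)/(1-s)\big)^N$ is zero. But all coefficients of this series are positive. Hence $g_2\le1$.

\smallskip
\emph{Step 4: uniqueness of $c$.}
Keep the notation of Step~3, and put $\rho=|p-c|$. Let $h$ be the largest number with $g_h\ne0$. Then $h\ge2$, since the coefficients add up to zero. We claim that $2c-p\in S$. If $g_h>0$, then $h=2$, and the claim follows from the inequality $g_2\le n_{q_2}$.

If $g_h<0$, then $\lambda=h\kappa(p-c)$ is a weight at $p$ by~\eqref{eq:eigenbundle}. By Lemma~\ref{lemma:partner}, some point $q\in S\cap L$ other than $p$ has a weight parallel to $L$ of length at least $h\kappa\rho$. On the other hand, the equality $\xi_q=G|_q$ shows that every weight at $q$ parallel to $L$ has length at most
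$$
\max\big(\kappa(|q-c|+\rho),\ h\kappa|q-c|\big).
$$
This includes the case $q=c$, since then $G|_q$ is supported on~$\vec F_0$. As $h\ge2$, we must have $|q-c|=\rho$, that is, $q=2c-p$. The claim is proved.

So on every line through $c$ and a point of $A\cup B$, the convex hull of the points of $A\cup B$ is a segment with midpoint~$c$. Hence the convex hull of $A\cup B$ is symmetric with respect to~$c$. A non-empty bounded set has at most one center of symmetry. Thus there is at most one point $c$ as in Step~3, and $G$ has the form~\eqref{eq:G}.
\end{proof}

Split flats are supplied by a classical theorem of plane geometry.

\begin{theorem}[{Sylvester--Gallai, see~\cite{BM}}]\label{theorem:SG}
If a finite set of points in the real projective plane is not contained in a line, then some line contains exactly two of its points.
\end{theorem}

The same holds in a real projective space of any dimension, as one sees by passing to a plane through three non-collinear points of the set.

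\begin{corollary}\label{corollary:split}
Let $F_0\subset F'$ be flats with $\dim F'\ge\dim F_0+3$. Then $F'$ contains a flat that is split over~$F_0$. In particular, $F_0$ has a presentation.
\end{corollary}

\begin{proof}
The vectors $v_q$ with $q\in S\cap F'\setminus F_0$ give a finite set of points in the projectivization of $(M_{F'}/M_{F_0})\otimes\R$. This set spans the projective space, whose dimension is at least~$2$. By Theorem~\ref{theorem:SG}, there is a line containing exactly two of these points. The two points correspond to flats $F_1$ and $F_2$, and the line corresponds to a flat $F$ split over~$F_0$. It remains to restrict the presentation given by Proposition~\ref{proposition:split} from $F$ to~$F_0$.
\end{proof}

\section{Pontryagin classes}\label{section:gluing}

In this section we glue presentations of flats together and obtain Theorem~\ref{theorem:Pontryagin}. Gluing is possible because presentations are unique.

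\begin{lemma}\label{lemma:unique}
A flat $F$ of dimension at least $3$ has at most one presentation.
\end{lemma}

\begin{proof}
By Corollary~\ref{corollary:split} applied to a point, $F$ contains a wedge. Let $o$ be its apex, let $\kappa_0$ be its scale, and choose points $a\in A$ and $b\in B$ in the notation of Proposition~\ref{proposition:wedge}. We may assume that $o=0$. Let $(\kappa,G)$ be a presentation of $F$, written as in~\eqref{eq:G}. We first show that $\kappa=\kappa_0$.

Suppose that $\kappa\ne\kappa_0$. Comparing the longest vectors in $\Sigma_\kappa|_o$ and $\Sigma_{\kappa_0}|_o$ parallel to $a$, we see that the support of $\xi_o(\kappa)$ contains a non-zero multiple of~$a$. The support of $\xi_b(\kappa)$ contains no such vector, since the line $b+\Q a$ is not a flat. The sum $V$ makes the same contribution at $o$ and at $b$, so the difference comes from the central term. Thus one of the vectors $c$ and $c-b$ is a non-zero multiple of~$a$. By symmetry, one of the vectors $c$ and $c-a$ is a non-zero multiple of~$b$. These two conditions force $c=a+b$.

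Next, the support of $\xi_a(\kappa)$ contains a non-zero multiple of $b-a$, and the support of $\xi_o(\kappa)$ does not. So one of the vectors $c-a$ and $c$ is a multiple of $b-a$. This is false for $c=a+b$. Hence $\kappa=\kappa_0$.

Now let $(\kappa,G')$ be another presentation, with $V'$ and $c'$ in place of $V$ and~$c$. Then $(G-G')|_p=0$ for all $p\in S\cap F$. Suppose that $V-V'$ has an exponent $\lambda\ne0$. At each point $p$ it has to cancel against the central terms. So $S\cap F$ lies on the two parallel lines $c+\Q\lambda$ and $c'+\Q\lambda$, which contradicts the assumption on $\dim F$. Thus $V-V'$ is a constant.

Choose a line containing $c$ and $c'$, and a point $p\in S\cap F$ outside it. If $c\ne c'$, then $p-c$ and $p-c'$ are not parallel, and so both central terms vanish. If $c=c'$, then the central terms coincide. In both cases $G-G'$ is a constant, and hence is zero.
\end{proof}

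The next statement is the equivariant form of Theorem~\ref{theorem:Pontryagin}.

\begin{theorem}\label{theorem:equivariant}
Suppose that $T$ has rank at least $7$. Then there are a positive rational number $\kappa$, a point $c\in\Lambda_\Q$, an exponential sum $V$ with exponents in $\Lambda_\Q$, and integers $g_h$ satisfying~\eqref{eq:g}, such that
$$
2+\ch_T(TX\otimes\C)=\sum_{q\in S}n_q[\kappa(x-q)]-V-\sum_hg_h[h\kappa(x-c)].
$$
\end{theorem}

\begin{proof}
Call a flat $F$ \emph{good} if it has dimension at least $3$ and has a presentation. By Lemma~\ref{lemma:unique}, this presentation $(\kappa_F,G_F)$ is unique. So for good flats $F'\subset F$ we have $\kappa_{F'}=\kappa_F$ and $G_{F'}=(G_F)^{F'}$. By Corollary~\ref{corollary:split}, all flats of dimension $3$ and $4$ are good.

Any two $3$-flats can be joined by a chain of $3$-flats in which consecutive members lie in a common $4$-flat. To see this, choose affine bases consisting of points of $S$, and exchange their elements one at a time. If both flats contain a given $1$-flat $L$, the chain can be chosen so that all its members contain~$L$. It follows that $\kappa=\kappa_F$ is independent of~$F$. It also follows that for a $1$-flat $L$ the sum $G_L=(G_F)^L$ is independent of the good flat $F\supset L$.

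Define integers $\gamma_\nu$ for $\nu\in M$ as follows. If $\nu\in M_L$ for a $1$-flat $L$, let $\gamma_\nu$ be the coefficient of $e^\nu$ in~$G_L$. This does not depend on $L$, because any two $1$-flats lie in a $3$-flat. For all other $\nu$ put $\gamma_\nu=0$. Let $G=\sum\gamma_\nu e^\nu$.

We claim that $G^F=G_F$ for every $3$-flat~$F$. The constant terms agree by construction. Let $\nu\in M_F$ be non-zero. If $\nu\in M_L$ for some $1$-flat $L$, then $M_L\cap M_F\ne0$, and so $L$ and $F$ span a flat of dimension at most~$4$. This flat is good, and hence the coefficient of $e^\nu$ in $G_F$ is~$\gamma_\nu$. If $\nu$ lies in no $M_L$, choose a flat $F'$ split over~$F$. By Proposition~\ref{proposition:split}, the flat $F'$ is good and $\nu$ is not an exponent of~$G_{F'}$. So the coefficient of $e^\nu$ in $G_F$ is $0=\gamma_\nu$. This proves the claim.

Let $p\in S$. Every element of the support of $\xi_p(\kappa)$ or of $G|_p$ lies in $\vec F$ for some $3$-flat $F$ through~$p$. Therefore the claim gives $\xi_p(\kappa)=G|_p$. By Lemma~\ref{lemma:fixed}, the restriction of $H^{\ev}_T(X)$ to the fixed locus is injective. Thus $\tau=\Sigma_\kappa-G$.

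Finally, for any two $1$-flats $L$ and $L'$, the terms of $G$ with exponents in $M_L\cup M_{L'}$ belong to the presentation of a single $3$-flat. Hence all exponents of $G$ outside $\Lambda_\Q$ are proportional, and the corresponding terms form the central term of such a presentation. So $G$ has the form~\eqref{eq:G} and satisfies~\eqref{eq:g}.
\end{proof}

Forgetting the action, we get the second theorem of the introduction.

\begin{proof}[Proof of Theorem~\ref{theorem:Pontryagin}]
Restrict the equality of Theorem~\ref{theorem:equivariant} to $H^*(X)$, and put $y=\kappa x$. The sum $V$ becomes a constant. So, up to a constant, $\ch(TX\otimes\C)$ equals
$$
(n+1-g_1)[y]+(1-g_2)[2y]+\sum_{h\ge3}(-g_h)[hy]\ -\ [2y].
$$
By~\eqref{eq:g}, the coefficients in parentheses are non-negative and add up to~$n+2$. Thus this expression has the form $\sum_{j=0}^{n+1}[m_jy]-[2y]$ with positive integers~$m_j$. The Chern character of $TX\otimes\C$ determines the rational Pontryagin classes, and the required formula follows.
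\end{proof}

Some assumption on the rank is needed in Theorem~\ref{theorem:Pontryagin}.

\begin{example}\label{example:V22}
Let $X$ be the Mukai--Umemura threefold~\cite{MU}. It is a Fano threefold with minimal even cohomology and with $c_1^3=22$, on which the group $\mathrm{PGL}_2(\C)$ acts effectively. In particular, it has an effective circle action. Since $c_1c_2=24$, we have
$$
p_1(X)=c_1^2-2c_2=-\frac{13}{11}\,c_1^2.
$$
For $n=3$, the formula of Theorem~\ref{theorem:Pontryagin} would make $p_1(X)$ a positive multiple of~$c_1^2$.
\end{example}

\section{Complete intersections}\label{section:ci}

It remains to compare Theorem~\ref{theorem:Pontryagin} with the Pontryagin classes of complete intersections. Only the first two classes are needed.

\begin{lemma}\label{lemma:moments}
Let $X$ satisfy the assumptions of Theorem~\ref{theorem:Pontryagin}, and let $x\in H^2(X)$ be non-zero. Suppose that the total Pontryagin class of $X$ equals
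$$
(1+x^2)^{n+1}\prod_{i=1}^k\frac{1+a_i^2x^2}{1+d_i^2x^2},
$$
where $a_i$ and $d_i$ are positive integers with $d_i\ge2a_i$. Then either $k=0$, or $k=1$ and $(a_1,d_1)=(1,2)$.
\end{lemma}

\begin{proof}
The set $S$ spans an affine space of dimension $7$, so $n\ge7$ and $x^4\ne0$. Apply Theorem~\ref{theorem:Pontryagin}, and write $y=\pm\kappa x$ with $\kappa>0$. We claim that
\begin{equation}\label{eq:moments}
(n+1)f(1)-\sum_{i=1}^k\big(f(d_i^2)-f(a_i^2)\big)=\sum_{j=0}^{n+1}f(\kappa^2m_j^2)-f(4\kappa^2)
\end{equation}
for every polynomial $f(s)$ of degree at most~$2$. For $f=1$ both sides equal $n+1$. For $f=s$ and $f=s^2$, compare the coefficients of $x^2$ and $x^4$ in the logarithms of the two expressions for the Pontryagin class.

Suppose that $\kappa\ge1$. Taking $f=s$ in~\eqref{eq:moments}, we get
$$
n+1-\sum_{i}(d_i^2-a_i^2)=\kappa^2\Big(\sum_jm_j^2-4\Big)\ge n-2.
$$
Each difference $d_i^2-a_i^2$ is at least $3$, with equality only for $(a_i,d_i)=(1,2)$. This gives the assertion.

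Suppose that $\kappa<1$. Taking $f=(s-1)^2$ in~\eqref{eq:moments}, we get
$$
\sum_i(d_i^2-a_i^2)(d_i^2+a_i^2-2)\le(4\kappa^2-1)^2<9.
$$
Each summand on the left is at least $9$, so $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $X\subset\PP^{n+k}$ be given by equations of degrees $d_1,\ldots,d_k$. We may assume that $d_i\ge2$ for all~$i$. A general orbit of the torus has dimension $7$, so $n>3$. Since $n$ is odd, the Lefschetz hyperplane theorem and Poincar\'e duality show that $X$ has minimal even cohomology. Being a complex manifold, $X$ has a spin$^c$ structure. Its total Pontryagin class is
$$
(1+x^2)^{n+k+1}\prod_{i=1}^k(1+d_i^2x^2)^{-1},
$$
where $x$ is the hyperplane class, see~\cite[Proposition~2.1]{DW}. By Lemma~\ref{lemma:moments} with all $a_i=1$, either $k=0$, or $k=1$ and $d_1=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:78}]
By Theorem~\ref{theorem:main}, the group has rank at most~$6$. An irreducible root system of rank $l\le6$ has at most $12l$ roots. So the dimension of the group is at most $6+72=78$.
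\end{proof}

Lemma~\ref{lemma:moments} applies to cyclic covers as well.

\begin{corollary}
Let $n$ be odd, and let $X\to\PP^n$ be the cyclic cover of degree $e\ge2$ branched along a smooth hypersurface of degree~$ea$. Suppose that a torus of rank~$7$ acts on $X$ smoothly and effectively. Then $e=2$ and $a=1$, so that $X$ is a quadric.
\end{corollary}

\begin{proof}
The manifold $X$ is a smooth hypersurface of degree $ea$ in the weighted projective space $\PP(1,\ldots,1,a)$, contained in its smooth locus. As before, $n>3$, and $X$ has minimal even cohomology by the Lefschetz theorem, see~\cite[\S4.2]{Dolgachev}. Its total Pontryagin class is $(1+x^2)^{n+1}(1+a^2x^2)/(1+e^2a^2x^2)$. The assertion follows from Lemma~\ref{lemma:moments}.
\end{proof}

Theorem~\ref{theorem:DW} and the result of Kiwi suggest asking whether rank~$2$ is already enough in Theorem~\ref{theorem:main}. One may also ask for an analog in even dimensions. There the fixed components need not be distinguished by the class $x$, so the approach based on Lemma~\ref{lemma:fixed} does not apply.

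\begin{thebibliography}{99}

\bibitem{AB}
M.\,Atiyah, R.\,Bott,
\emph{The moment map and equivariant cohomology},
Topology \textbf{23} (1984), 1--28.

\bibitem{Benoist}
O.\,Benoist,
\emph{S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses},
J. Lond. Math. Soc. \textbf{87} (2013), 138--156.

\bibitem{Borel}
A.\,Borel,
\emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes},
T\^ohoku Math. J. \textbf{13} (1961), 216--240.

\bibitem{BM}
P.\,Borwein, W.\,Moser,
\emph{A survey of Sylvester's problem and its generalizations},
Aequationes Math. \textbf{40} (1990), 111--135.

\bibitem{Bredon}
G.\,Bredon,
\emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{DW}
A.\,Dessai, M.\,Wiemeler,
\emph{Complete intersections with $S^1$-action},
Transform. Groups \textbf{22} (2017), 295--320; arXiv:1108.5327.

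\bibitem{DessaiWilking}
A.\,Dessai, B.\,Wilking,
\emph{Torus actions on homotopy complex projective spaces},
Math. Z. \textbf{247} (2004), 505--511.

\bibitem{Dolgachev}
I.\,Dolgachev,
\emph{Weighted projective varieties},
in: Group actions and vector fields, Lecture Notes in Math. \textbf{956}, Springer, 1982, 34--71.

\bibitem{Edmonds}
A.\,Edmonds,
\emph{Orientability of fixed point sets},
Proc. Amer. Math. Soc. \textbf{82} (1981), 120--124.

\bibitem{HY}
A.\,Hattori, T.\,Yoshida,
\emph{Lifting compact group actions in fiber bundles},
Japan. J. Math. \textbf{2} (1976), 13--25.

\bibitem{KWW}
L.\,Kennard, M.\,Wiemeler, B.\,Wilking,
\emph{Splitting of torus representations and applications in the Grove symmetry program},
arXiv:2106.14723.

\bibitem{Lindsay1}
N.\,Lindsay,
\emph{Hamiltonian circle actions on complete intersections},
arXiv:2008.00839.

\bibitem{Lindsay2}
N.\,Lindsay,
\emph{Cohomological localization for Hamiltonian $S^1$-actions and symmetries of complete intersections},
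arXiv:2405.03424.

\bibitem{MU}
S.\,Mukai, H.\,Umemura,
\emph{Minimal rational threefolds},
in: Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, 1983, 490--518.

\bibitem{Petrie}
T.\,Petrie,
\emph{Smooth $S^1$ actions on homotopy complex projective spaces and related topics},
Bull. Amer. Math. Soc. \textbf{78} (1972), 105--153.

\end{thebibliography}

\end{document}
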